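\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cv}{\overset{\mathrm{(d)}}{\longrightarrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\title{\bf The scaling limit of critical directed percolation\\ on the hypercube and other high-dimensional graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open both orientations of each edge of the hypercube $\{0,1\}^m$ independently with probability $p$, and let $V=2^m$. We show that the strongly connected components pass through a critical window of relative width $V^{-1/3}$, in which the largest of them have of order $V^{1/3}$ vertices. After rescaling, they converge in distribution to the sequence of loops and $3$-regular directed multigraphs with edge lengths found by Goldschmidt and Stephenson for the complete graph. The same holds on abelian Cayley graphs which satisfy a vanishing triangle condition. These include Hamming graphs, tori of growing dimension, and tori of any fixed dimension $d\ge7$ whose range grows arbitrarily slowly. The proof builds each possible component out of independent subcritical clusters. This gives a lower bound on its probability, and a comparison of total masses shows that the bound is sharp.
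\end{abstract}

\section{Introduction and main result}

Critical percolation on a graph of high enough dimension is expected to look like critical percolation on the complete graph. For undirected edges this has now been proved in the main examples. Here we prove it for directed edges, on the hypercube and on a family of other graphs.

Given a finite graph $G$, let $\vec G_p$ be the random directed graph in which each ordered pair of neighbours is an open edge, independently with probability $p$. We study its \emph{strongly connected components}, the classes of vertices which can all be reached from one another. When $G$ is the complete graph we obtain the random directed graph $\vec G(n,p)$. Its phase transition was found by Karp \cite{Karp} and \L uczak \cite{Luczak}, and its critical window by \L uczak and Seierstad \cite{LS}.

To state the scaling limit in that window, call a finite directed multigraph with edge lengths an \emph{MDM}. The distance between two MDMs is the least, over all isomorphisms, of the largest change in an edge length; it is infinite if they are not isomorphic. A strongly connected graph becomes an MDM when we give its edges unit length and suppress its vertices of degree two. A cycle becomes a loop.

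\begin{thm}[Goldschmidt and Stephenson \cite{GS}]\label{thm:GS}
Let $p=n^{-1}+(\lambda+o(1))n^{-4/3}$. The strongly connected components of $\vec G(n,p)$, ranked by size and rescaled by $n^{-1/3}$, converge in distribution in $\ell^1$ to a sequence $(\cC_i,i\ge1)$ of MDMs, each a loop or $3$-regular, whose law depends only on $\lambda$.
\end{thm}

The total lengths of the $\cC_i$ are almost surely positive and distinct \cite[Section 4.3]{GS}. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner \cite{DPRRW} computed limiting probabilities in the same window, and Donderwinkel and Xie \cite{DX} obtained a scaling limit for the directed configuration model. These models have no underlying geometry. On lattices, strongly connected clusters have been studied in the physics literature \cite{NGZ,WL}. To our knowledge, not even their order of magnitude at criticality has been established on the hypercube or on a high-dimensional torus.

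The undirected theory is much further advanced. Let $(\sigma_i,i\ge1)$ be the ranked lengths of the excursions of $W(t)+\lambda t-t^2/2$ above its running minimum, where $W$ is a Brownian motion. Aldous \cite{Aldous} identified this sequence as the limit of the rescaled cluster sizes of $G(n,p)$. Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1,BCHSS2} located the critical window of the hypercube and of high-dimensional tori. Blanc-Renaudie, Broutin and Nachmias \cite{BBN} then proved that the cluster sizes on the hypercube converge to $(\sigma_i)$, together with the corresponding metric limit. Blanc-Renaudie and Nachmias \cite{BN} proved the convergence of the sizes on tori.

These results describe the set of vertices which can be reached from a given vertex of $\vec G_p$, since it has the law of an undirected cluster. They do not describe strongly connected components, which depend on forward and backward connections at once and are far smaller than the clusters.

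\bigskip

From now on $G$ is a Cayley graph of a finite abelian group, with $V$ vertices and degree $m$. Limits are taken along a sequence of such graphs with $m\to\infty$. Let $D$ be the uniform distribution on the neighbours of $0$. For undirected bond percolation let $\tau_p(x)=\pr_p(0\leftrightarrow x)$ and $\chi(p)=\sum_x\tau_p(x)$. A hat denotes the Fourier transform; one has $\hat\tau_p\ge0$ \cite{AN}. We assume that, for some $c_0>0$,
\begin{equation}\label{T}
\beta:=\sup_{p:\ \chi(p)\le c_0V^{1/3}}\ \frac1V\sum_{\xi\ne0}|\hat D(\xi)|\,\hat\tau_p(\xi)^3\longrightarrow0. \tag{T}
\end{equation}
This says that the open triangle diagram reduces to its zero mode, as it does on the complete graph. In Section~\ref{sec:examples} we deduce \eqref{T} from \cite{BCHSS2} for
\begin{itemize}
\item the hypercube $\{0,1\}^m$ and, more generally, products of copies of a complete graph;
\item the nearest-neighbour torus $\Z_n^d$ with $d\to\infty$ and arbitrary $n=n(d)\ge2$;
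\item the torus $\Z_n^d$ with fixed $d\ge7$ and edges of range $R$, where $R\to\infty$ and $n\ge n_0(R,d)$.
\end{itemize}

Let $S_1,S_2,\ldots$ be the strongly connected components of $\vec G_p$, ranked by number of vertices. Write $d_S$ for directed distance in a graph $S$.

\begin{thm}\label{thm:main}
Assume \eqref{T}. There exists $p_c=(1+o(1))/m$ with the following property. Let $\lambda\in\mathbb R$ and
\begin{equation}\label{window}
p=p_c+\frac{\lambda+o(1)}{mV^{1/3}},
\end{equation}
and let $(\cC_i)$ be the limit in Theorem~\ref{thm:GS} for the same $\lambda$. Then one can choose, using extra randomness, strongly connected subgraphs $T_i\subseteq S_i$ such that
\begin{itemize}
\item[(i)] $(V^{-1/3}T_i,\ i\ge1)\cv(\cC_i,\ i\ge1)$ as sequences of MDMs, in the product topology;
\item[(ii)] for each $i$, $V^{-1/3}(|S_i|-|T_i|)\to0$ in probability, where $|\cdot|$ counts vertices;
\item[(iii)] for each $i$, $V^{-1}\sum_{x,y\in T_i}|d_{S_i}(x,y)-d_{T_i}(x,y)|\to0$ in probability.
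\end{itemize}
\end{thm}

In particular the rescaled sizes $V^{-1/3}|S_i|$ converge jointly to the lengths of the $\cC_i$. So do the rescaled directed distances between uniformly sampled vertices of the $S_i$, to the corresponding distances in the limit. No model-dependent constants appear. The window is also the undirected one, with the same parameter $\lambda$ (Proposition~\ref{prop:undirected}).

The statement has to differ from Theorem~\ref{thm:GS} because of short cycles. The hypercube has about $V/(2m)$ open cycles of length two. These rule out convergence in $\ell^1$, and we pass to $T_i$ in order to discard the short cycles which decorate a long one.

The proof starts from a slightly subcritical configuration and sprinkles extra edges, called marks, as in \cite{BBSW,BBN}. A large component should consist of a slowly growing number of subcritical connections joined by marks. We construct such an object from independent copies of percolation. We then bound from below the probability that no other path leaves it and returns, which is a question about undirected clusters. We never prove a matching upper bound for a given shape. Instead, the lower bounds for all shapes add up to the BK upper bound for the expected number of cycles, and so each of them is sharp. A new diagrammatic estimate, for the probability that three vertices lie in one strongly connected component, excludes large components made of short cycles.

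\bigskip

Section~\ref{sec:perc} contains the subcritical estimates. In Section~\ref{sec:undirected} we define $p_c$ and treat the undirected clusters. Section~\ref{sec:limit} describes $(\cC_i)$ in the form that we need, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Examples and further remarks are in Section~\ref{sec:examples}.

\section{Some percolation theory}\label{sec:perc}

\subsection{Basic terminology}

We write $x\to y$ if there is an open directed path, possibly empty, from $x$ to $y$. The undirected cluster of $x$ is $\sC(x)$, and $e(X,Y)$ is the number of ordered pairs of neighbours in $X\times Y$. Constants $C$ and $c$ do not depend on $G$. The letter $\pi$ denotes a probability distribution on the group, which may change at each occurrence. We use the BK inequality \cite{BK} and the tree-graph inequalities \cite{AN}, including $\E|\sC(0)|^j\le C_j\chi^{2j-1}$.

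The following fact is classical; see \cite{McD} and \cite[Section 2.2]{GS}.

\begin{lem}\label{lem:explore}
On any graph, the vertices which can be reached from a fixed set, together with their distances from it, have the same law in directed and undirected percolation. The same holds for the vertices from which the set can be reached.
\end{lem}

\begin{proof}
A breadth-first search tests each edge in at most one direction.
\end{proof}

In particular $\pr_p(0\to x)=\tau_p(x)$. For $q<p$, realise level $p$ by adding edges to level $q$ with probability $(p-q)/(1-q)$. Splitting a path at its first added edge gives
\begin{equation}\label{simon}
\tau_p\le\tau_q+\frac{m(p-q)}{1-q}\,\tau_q*D*\tau_p .
\end{equation}

\subsection{The subcritical two-point function}

Define $p_0$ by $\chi(p_0)=c_0V^{1/3}$. For the rest of this section $q\le p_0$, and we write
\[
\tau=\tau_q,\qquad \chi=\chi(q),\qquad \delta=\delta(q)=\chi^3/V+\beta .
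\]
By decreasing $c_0$ we may assume that $\delta$ is smaller than any given absolute constant. We have $V^{-1}\sum_\xi|\hat D|\hat\tau^3\le\delta$, and Fourier inversion gives
\begin{equation}\label{fourier}
\max_x\,(D*\tau^{*3})(x)\le\delta,\qquad (D*\tau)^{*3}(x)=\big(1+O(\beta V/\chi^3)\big)\frac{\chi^3}{V}.
\end{equation}
Away from the origin, $\tau$ is bounded by $\tau^+:=qm\,D*\tau$.

\begin{lem}\label{lem:AN}
\begin{itemize}
\item[(i)] For every $y$, $\sum_{a,b}\pr(b\to0,\ y\to a,\ b\not\to a)\ge\chi^2(1-\tau^{*3}(y))$. The same holds in the undirected model.
\item[(ii)] $(1-\delta)m\chi^2\le\chi'(q)\le m\chi^2$, and $1-1/\chi\le qm\le1+2\delta$.
\item[(iii)] $\chi_2:=\E|\sC(0)|^2=(1+O(\delta+1/\chi))\chi^3$.
\end{itemize}
\end{lem}

Parts (i) and (ii) are the argument of \cite{AN}, and an estimate of type (iii) appears in \cite{BBN}.

\begin{proof}
(i) Condition on the set $A$ reached from $b$. By BK, the expected number of vertices reached from $y$ by paths avoiding $A$ is at least
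\begin{equation}\label{off}
\chi-\chi\sum_{z\in A}\tau(z-y).
\end{equation}
Now use $\sum_b\pr(b\to0,\ b\to z)\le\chi\,\tau^{*2}(z)$.

(ii) Russo's formula and BK give the upper bound on $\chi'$. Russo's formula and (i), averaged over $y\sim D$, give the lower bound. Integrating $\chi'/\chi^2$ from $0$ to $q$ bounds $qm$.

(iii) The tree-graph inequality gives $\chi_2\le\chi^3$. For the lower bound, take $x\in\sC(0)$, a vertex $u$ on a fixed geodesic $\Gamma_x$ from $0$ to $x$, a neighbour $v\notin\sC(0)$ of $u$, and $y\in\sC(v)$. Open the edge $uv$. Given $x$, $y$ and the new configuration, we can recover this edge: it is the only bridge which separates $y$ from $\{0,x\}$ and has an end on a simple path from $0$ to $x$. So by \eqref{off},
\[
\chi_2\ge qm\chi\sum_x\E\Big[\one_{0\leftrightarrow x}\sum_{u\in\Gamma_x}\Big(1-\sum_{z\in\sC(0)}(D*\tau)(z-u)\Big)\Big]\ge qm\chi\,(q\chi'-2\delta\chi^2).
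\]
Here we used that $\Gamma_x$ contains all the pivotal edges, and that the path to $z$ leaves $\Gamma_x$ either before or after $u$. Apply (ii).
\end{proof}

Integrating (ii) also gives, for $q_1<q\le p_0$,
\begin{equation}\label{integrate}
m(q-q_1)\le\frac{1+2\delta(q)}{\chi(q_1)},\qquad m(p_0-q)=\frac{1+O(\beta)}{\chi(q)}+O(V^{-1/3}).
\end{equation}
Moreover $\tau^{*3}\le\one_{\{0\}}+3\tau^+*\tau^{*2}\le\one_{\{0\}}+6\delta$, which at $p_0$ is the triangle condition of \cite{BCHSS1}. By \cite[Theorem 1.3]{BCHSS1}, it follows that
\begin{equation}\label{BCHSS}
\pr_{p_0}(|\sC(0)|\ge k)\le\frac{C}{\sqrt k}\ \text{ for }k\le cV^{2/3},\qquad
\chi(p)=O(V^{1/3})\ \text{ if }m|p-p_0|=O(V^{-1/3}).
\end{equation}

\subsection{Directed paths which share edges}

Two undirected paths which meet can be rerouted so as to form a tree. For directed paths this may destroy one of the connections, so we need two further estimates.

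\begin{lem}\label{lem:two}
There are functions $R_{x,y}(v,w)\ge0$, invariant under translating all four arguments, such that $\sum_{v,w}R_{x,y}(v,w)\le1+4\delta$ and
\[
\pr(b\to x,\ y\to a)\le\sum_{v,w}\tau(v-b)\,R_{x,y}(v,w)\,\tau(a-w).
\]
\end{lem}

\begin{proof}
Take simple open paths $P$ from $b$ to $x$ and $P'$ from $y$ to $a$, and suppose that they share an edge. Let $f$ be the first edge of $P$ which lies on $P'$, and let $v$ be its tail. Let $w$ be the head of the last edge of $P$ which lies on $P'[v,a]$. The four sets
\[
P[b,v],\qquad P'[v,w],\qquad P'[w,a],\qquad P[w,x]\cup P'[y,v]
\]
are edge-disjoint, and the second contains $f$. Put $R^+(v,w)=\tau^+(w-v)\pr(w\to x,\ y\to v)$. By BK, the required inequality holds with $R_{x,y}=\one_{\{(x,y)\}}+R^+$.

Now apply that inequality to the probability in the definition of $R^+$. The total mass $\rho$ of $R^+$ is then seen to satisfy $\rho\le(1+\rho)\max(\tau^+*\tau^{*2})\le2\delta(1+\rho)$. Hence $\rho\le4\delta$.
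\end{proof}

\begin{prop}\label{prop:three}
The strongly connected component $S$ of $0$ in $\vec G_q$ satisfies
\[
\E[(|S|-1)(|S|-2)]\le C\delta .
\]
\end{prop}

\begin{proof}
Give the directed edges of $G$ positive weights with distinct subset sums. Suppose that the distinct \emph{terminals} $0,x,y$ lie in $S$. Take the lightest open paths from $0$ to $x$, from $x$ to $y$ and from $y$ to $0$. They are \emph{consistent}: if two of them visit $u$ and later $v$, they coincide between $u$ and $v$. (The structure of such path systems is familiar in network design; compare \cite{FR}.) In their union, suppress each non-terminal vertex with in-degree and out-degree one. This leaves a strongly connected multigraph, the \emph{diagram}. Its $N\ge3$ edges, which we call \emph{lines}, represent non-empty edge-disjoint open paths.

There are at most $C^N$ diagrams with $N$ lines. To see this, list the vertices and lines along each of the three paths, and record for each item only which paths contain it. By consistency, the maximal common subpaths of any two paths occur on them in opposite orders. So the three lists determine all the identifications.

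Every non-empty proper set $U$ of vertices of the diagram has at least one incoming and one outgoing line. If $U$ contains no terminal, it has at least three boundary lines. Otherwise all the paths which meet $U$ would enter and leave by the same lines, so they would coincide in $U$, and $U$ would have been suppressed. Now double every line. A partition of the vertices into $j\ge2$ classes is then crossed by at least $3j-3$ lines. By the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, this is the condition for the doubled diagram to contain three edge-disjoint spanning trees. Each line lies in at most two of these trees. We can therefore divide the lines into three classes, each of which avoids a spanning tree.

By BK, the contribution of a diagram is at most the sum, over the positions of its vertices other than $0$, of the product of $\tau^+$ over its lines. In Fourier variables this is the mean of $\prod_f\widehat{\tau^+}(\xi_f)$, where $(\xi_f)$ is a uniform flow on the lines with values in the dual group. The values of a uniform flow outside a spanning tree are independent and uniform. H\"older's inequality, applied to the three classes, therefore bounds the contribution by
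\[
\Big(\frac1V\sum_\xi|\widehat{\tau^+}(\xi)|^3\Big)^{N/3}\le(8\delta)^{N/3}.
\]
Since $\delta$ is small, $\sum_{N\ge3}C^N(8\delta)^{N/3}=O(\delta)$.
\end{proof}

\section{Sprinkling and the undirected clusters}\label{sec:undirected}

We now fix the subcritical level. Define $\Lambda$, $q$ and $p_c$ by
\[
\Lambda=(\beta+1/m)^{-1/40}\to\infty,\qquad \chi=\chi(q)=V^{1/3}/\Lambda,\qquad p_c=q+\frac1{m\chi}.
\]
From here on $\tau$, $\chi$ and $\delta$ refer to this $q$. Thus $\delta\sim\Lambda^{-3}$, and each of $1/\chi$, $q$ and $\beta\Lambda^{27}$ is $O(\delta)$. Lemma~\ref{lem:AN} gives $p_c\sim1/m$. Let $p$ satisfy \eqref{window}. By \eqref{integrate} and \eqref{BCHSS}, $\chi(p)=O(V^{1/3})$.

In both the directed and the undirected model, let each edge be \emph{blue} with probability $q$, and independently let it be a \emph{mark} with probability $s=(p-q)/(1-q)$. It is open if it is either. An edge which is both is treated as two parallel edges. With $s'=-\log(1-s)$, we have
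\begin{equation}\label{theta}
\theta:=sm\chi=1+\frac{\lambda+o(1)}{\Lambda},\qquad \zeta:=s'mV^{1/3}=\Lambda+\lambda+o(1).
\end{equation}

\begin{prop}\label{prop:undirected}
The ranked cluster sizes of undirected percolation at level $p$, divided by $V^{2/3}$, converge in distribution in $\ell^2$ to $(\sigma_i,i\ge1)$.
\end{prop}

For the hypercube this is due to \cite{BBN}, and we follow their strategy. We give a proof because we need the result under \eqref{T} and with our parametrisation. For vertex sets $A,A'$ put $\bar e(A,A')=m|A||A'|/V$.

\begin{lem}\label{lem:contacts}
Summing over distinct blue clusters,
\[
\E\sum_{A\ne A'}|A||A'|\,\big|e(A,A')-\bar e(A,A')\big|=O(\Lambda^{-5/4}mV\chi^2).
\]
\end{lem}

\begin{proof}
First let $A$ and $A'$ range over the clusters of two \emph{independent} blue configurations. Put $\kappa=\Lambda^{-5}$, and call a cluster large if its size exceeds $\kappa\chi^2$. Let $g(z)=\pr(0\leftrightarrow z,\ \sC(0)\text{ large})$. By \eqref{BCHSS}, $\sum_zg(z)=(1-O(\sqrt\kappa))\chi$. So the terms in which some cluster is not large contribute $O(\sqrt\kappa\,mV\chi^2)$. By Cauchy--Schwarz the others contribute at most $V\chi\sqrt Y$, where
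\[
Y=\E\sum_{A,A'\text{ large}}(e-\bar e)^2=m^2\Big(V\sum_z(D*g)(z)^2-\Big(\sum_zg(z)\Big)^2\Big).
\]

We use two bounds on $g$. The tree-graph inequality gives $g\le\tau^{*2}/(\kappa\chi)$. For the second, which is in the spirit of the uniform connection bounds of \cite{HN}, define $q_1$ by $\chi(q_1)=\Lambda^{-8}\chi$. Iterate \eqref{simon} three times between $q_1$ and $q$, and use \eqref{integrate} and \eqref{fourier}. This gives
\[
g\le\tau\le C\tau_{q_1}*\pi+(1+O(\delta))\chi/V .
\]
By \eqref{T} and H\"older's inequality, $D*\tau_{q_1}*\tau^{*2}\le\Lambda^{-11}+\beta$. Using one bound on each factor $D*g$, we get
\[
V\sum_z(D*g)(z)^2\le(1+O(\delta))\chi^2+\frac{CV\Lambda^{-11}}{\kappa\chi}=(1+O(\delta))\chi^2 .
\]
Hence $Y=O(\sqrt\kappa\,m^2\chi^2)$, which proves the estimate for independent configurations.

Now take a single configuration, and write the sum as a sum over $x,y$ with $A=\sC(x)\not\ni y$ and $A'=\sC(y)$. Given $A$, we can couple $A'$ inside an independent cluster $A''$ of $y$. Then
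\[
(e-\bar e)_+(A,A')\le|e-\bar e|(A,A'')+\frac mV|A|\,(|A''|-|A'|).
\]
By \eqref{off}, the last term contributes at most $m\chi_2\chi^2\le\delta mV\chi^2$. This deals with the positive part. The negative part follows because, by Lemma~\ref{lem:AN}(i), the expectation of $\sum|A||A'|(e-\bar e)$ is at least $-\delta mV\chi^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:undirected}]
Give each blue cluster the weight $x_A=|A|V^{-2/3}$. Take independent standard exponential variables $U_{AA'}$. Join $A$ and $A'$ in a graph $\mathsf G$ if $U_{AA'}\le s'e(A,A')$. Join them in a graph $\mathsf G_\times$ if $U_{AA'}\le s'\bar e(A,A')=\zeta x_Ax_{A'}$. The components of $\mathsf G$ are distributed as the clusters at level $p$.

Let $\Sigma_j=\sum_Ax_A^j$. By \cite[Proposition 4]{Aldous}, the ranked component weights of $\mathsf G_\times$ converge in $\ell^2$ to $(\sigma_i)$ provided that
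\[
\Sigma_3/\Sigma_2^3\to1,\qquad \zeta-1/\Sigma_2\to\lambda,\qquad \max_Ax_A/\Sigma_2\to0 .
\]
We have $\E\Sigma_2=\Lambda^{-1}$, $\E\Sigma_3\sim\Lambda^{-3}$ by Lemma~\ref{lem:AN}(iii), and $\E\Sigma_4=O(\Lambda^{-5})$. Conditioning on one cluster shows that $\operatorname{Var}\Sigma_j\le\E\Sigma_{2j}$. So $\Sigma_2$ and $\Sigma_3$ have relative standard deviation $O(\Lambda^{-3/2})$. By \eqref{theta}, the three conditions hold in probability.

Deleting edges from a weighted graph moves its ranked component weights by a squared $\ell^2$ distance which is at most the decrease in their sum of squares \cite[Lemma 17]{Aldous}. So it suffices to show that, for each of $\mathsf G$ and $\mathsf G_\times$, only $o_\pr(V^{4/3})$ pairs of vertices of $G$ are connected in that graph but not in $\mathsf G\cap\mathsf G_\times$.

Such a pair is joined by a simple path which uses an edge $AA'$ present in only one of the graphs. Given $A$ and $A'$, that has probability at most $s'|e-\bar e|$. In $\mathsf G$, BK bounds the expected number of pairs joined through $AA'$ by $|A||A'|(1+sm\chi(p))^2$. For $\mathsf G_\times$ we may restrict to the event that the sum of the squared component weights is at most a large constant $M$. Conditioning on $\mathsf G_\times$ with $A$ and $A'$ removed then gives the bound $|A||A'|(1+\zeta M)^2$. Both bounds are $O(\Lambda^2|A||A'|)$. By Lemma~\ref{lem:contacts}, the total is
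\[
O(\Lambda^2s'\Lambda^{-5/4}mV\chi^2)=O(\Lambda^{-1/4}V^{4/3}).\qedhere
\]
\end{proof}

\section{The scaling limit}\label{sec:limit}

For non-negative $u,v\in\ell^2$ and $L>0$, put
\[
\Psi(u,v)=\prod_i\big(1-(1-e^{-u_i})(1-e^{-v_i})\big),\qquad \Phi(L)=\E\,\Psi(L\sigma,L\sigma).
\]
The function $\Psi$ is decreasing in each coordinate, and is Lipschitz on bounded sets by Cauchy--Schwarz.

A \emph{template} is a finite directed multigraph $\K$ in which each weakly connected component is either an isolated loop or has all its (in,out)-degrees in $\{(1,2),(2,1)\}$. It need not be strongly connected. We write $2t$ for the number of trivalent vertices, so that $3t$ edges are not isolated loops. Define a measure on MDMs by
\[
\nu=\sum_{\K}\frac{e^{\lambda L}\,\Phi(L)}{|\mathrm{Aut}\,\K|}\ \frac{\prod_e\mathrm d\ell_e}{\prod_{e\text{ isolated loop}}\ell_e},\qquad L=\sum_e\ell_e,
\]
where the sum is over isomorphism classes of templates.

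Fix an open interval $J$ with closure in $(0,\infty)$, and let $\Theta=\int_Je^{\lambda\ell}\,\mathrm d\ell/\ell$. The \emph{hull} of a family of cycles in a directed graph is the union of all walks which start and end on the family. An \emph{$r$-frame} of an MDM is an ordered $r$-tuple of disjoint cycles, with lengths in $J$, whose hull is the whole MDM. Let $\mu_r$ be the measure on framed MDMs obtained from $\nu$ by counting $r$-frames.

Let $f$ be a continuous function from MDMs to $[0,1]$. If the cycles of a frame lie in distinct strongly connected components $X_1,\ldots,X_r$, put $F_r=\prod_if(X_i)/n_J(X_i)$, where $n_J$ is the number of cycles with length in $J$. Otherwise put $F_r=0$. The function $F_r$ is bounded and is continuous $\mu_r$-almost everywhere.

\begin{prop}\label{prop:limit}
The measure $\mu_r$ has total mass $\Theta^r$, and
\begin{equation}\label{laplace}
\E\prod_{i:\ n_J(\cC_i)>0}(1-f(\cC_i))=1+\sum_{r\ge1}\frac{(-1)^r}{r!}\int F_r\,\mathrm d\mu_r .
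\end{equation}
\end{prop}

\begin{proof}
We work in $\vec G(n,p)$ with $p=n^{-1}+\lambda n^{-4/3}$, and rescale lengths by $n^{-1/3}$. Let $\mu_r^n$ be the intensity measure of the framed hulls of $r$-tuples of disjoint cycles with lengths in $J$. Its total mass tends to $\Theta^r$. We claim that $\mu_r^n\to\mu_r$ weakly.

Fix a subdivision of a template, with $h\sim Ln^{1/3}$ vertices and $h+t$ edges. The expected number of its labelled induced copies is $(1+o(1))e^{\lambda L}n^{-t}$. A framed copy is the hull of its frame exactly when no path leaves the copy and returns. By Lemma~\ref{lem:explore}, this has probability
\[
\E\prod_{\sC}\Big(1-\big(1-(1-p)^{h|\sC|}\big)^2\Big),
\]
the product being over the clusters of $G(n-h,p)$. By Aldous's theorem this tends to $\Phi(L)$. Dividing by the symmetries, which are the automorphisms of $\K$ and the rotations of its isolated loops, we obtain Riemann sums for $\mu_r$. It remains to prove tightness.

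Consider hulls with at most $Mn^{1/3}$ edges. Suppose that a hull has $v$ vertices of degree at least three, joined by $N\ge3v/2$ paths. Equality holds exactly for templates. There are also at most $r$ isolated cycles, with lengths in $J$, and the frame can be chosen in at most $(r+1)^{N+r}$ ways. The mass of such hulls is at most
\begin{equation}\label{kernels}
C^{N+1}\,\frac{v^{2N}}{v!\,N!}\,\frac{(Mn^{1/3})^N}{N!}\,n^{v-N}\le\frac{C_M^{N+1}}{v!}\,n^{-(2N-3v)/3}.
\end{equation}
This is summable, and the terms with $2N>3v$ sum to $o(1)$. For each template, the mass of hulls with some edge shorter than $\gamma$ is $O(\gamma)$.

Finally we bound the number of edges in the hull when the $r$ cycles are planted, that is, conditioned to be present. Choose $\ell>r\sup J$. Planting instead one cycle of length at least $\ell$, through all their vertices, can only enlarge the hull, apart from the planted edges. The hull of one cycle is its strongly connected component. Let $Z$ be the number of cycles with length in $[\ell,2\ell]$. Then $\E Z\ge c$, and the count \eqref{kernels}, applied to unions of two cycles, gives $\E Z^2\le C$. So the probability that a planted cycle lies in a component longer than $M$ is at most
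\[
\frac{\E[Z;\ \text{some component is longer than }M]}{\E Z}\le C\,\pr(\text{some component is longer than }M)^{1/2}.
\]
By Theorem~\ref{thm:GS} this is small for large $M$, uniformly in $n$. The claim follows, and with it the value of the total mass.

Inclusion--exclusion gives \eqref{laplace} for $\vec G(n,p)$, with $\mu_r^n$ in place of $\mu_r$. For large $n$ the $r$th term is at most $(\Theta+1)^r/r!$, so the right-hand side converges. The left-hand side converges by Theorem~\ref{thm:GS}, since the expected number of cycles with length within $\gamma$ of an endpoint of $J$ is $O(\gamma)$.
\end{proof}

\section{Convergence of the strongly connected components}\label{sec:proof}

We return to $\vec G_p$, with its blue edges and marks. A blue connection typically has length of order $\chi=V^{1/3}/\Lambda$. So an edge of length $\ell$ in the limit should carry about $\ell\Lambda$ marks.

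\subsection{Clean copies of a template}

Let $\K$ be a template, and put $k_e\ge3$ \emph{stations} on each edge $e$. Let $k=\sum_ek_e$. Cutting $\K$ at the stations leaves \emph{pieces} of two kinds: $k-3t$ \emph{steps} between consecutive stations, and $2t$ \emph{forks}, one around each trivalent vertex.

A \emph{placement} assigns a directed edge of $G$ to each station. The \emph{sources} of a piece are the heads of the edges which lead into it. Its \emph{sinks} are the tails of the edges which lead out of it. Sources and sinks are its \emph{terminals}. A step has one source and one sink. An \emph{out-fork} has one source and two sinks, and an \emph{in-fork} has two sources and one sink.

A \emph{copy} is a placement which consists of distinct marks. For a piece $j$, let $B_j$ be the set of vertices on blue walks from one of its sources to one of its sinks. For a step, let $d_j$ be the blue distance from its source to its sink. Put $\varrho=\Lambda^{-1/4}V^{1/3}$. The copy is \emph{clean} if:
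\begin{itemize}
\item[(C1)] in each piece, every source is joined to every sink by a blue path, and the sets $B_j$ are disjoint;
\item[(C2)] every open walk with both ends in $\bigcup_jB_j$ uses only marks of the copy and blue edges which lie within a single $B_j$;
\item[(C3)] each of the quantities $\max_j|B_j|$, $\sum_{\text{forks}}|B_j|$, $\sum_{\text{steps}}(|B_j|-d_j)$ and, for each edge $e$, $\big|\sum_{\text{steps on }e}d_j-k_e\chi\big|$ is at most $\varrho$.
\end{itemize}

\begin{lem}\label{lem:skeleton}
Suppose that the marks in a strongly connected component $S$ form a clean copy of $(\K,(k_e))$, with $k=O(\Lambda)$. Then $S$ contains a subdivision $T$ of $\K$ with edge lengths $k_e\chi+O(\varrho)$, such that
\[
|S|-|T|\le2\varrho,\qquad\sum_{x,y\in T}|d_S(x,y)-d_T(x,y)|=O(\varrho V^{2/3}).
\]
\end{lem}

\begin{proof}
By (C2), the vertex set of $S$ is $\bigcup_jB_j$. Let $T$ consist of the marks, a blue geodesic for each step, and a blue directed tree joining the terminals of each fork. The claims about lengths and sizes follow from (C3).

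If $x$ and $y$ lie in different steps, a geodesic from $x$ to $y$ in $S$ can be followed in $T$ through the same marks, at an extra cost of at most $3\varrho$. There are $O(\varrho V^{1/3})$ other pairs, and all distances in $T$ are $O(V^{1/3})$.
\end{proof}

\subsection{Planting a template}

The main work is the following lower bound.

\begin{prop}\label{prop:plant}
Fix $\K$, and suppose that $k_e/\Lambda\to\ell_e\in(0,\infty)$ for each $e$. Let $L=\sum_e\ell_e$. The expected number of clean copies is at least $(1-o(1))\,\Lambda^{-3t}e^{\lambda L}\Phi(L)$.
\end{prop}

\subsubsection{The law of one piece}

The \emph{shape} of a piece consists of its terminals and a blue configuration $\omega$, up to translation. Its \emph{free law} is defined by pinning one terminal, giving the others counting measure, restricting to the event that every source reaches every sink in $\omega$, and normalising. The normalising constant is $\chi$ for a step and $\chi_2$ for a fork.

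Let $O$ be the set reached from the sources and $I$ the set from which a sink is reached. Let $B=O\cap I$. For a step, let $d$ be the distance from the source to the sink.

\begin{lem}\label{lem:piece}
Let $u$ be a terminal. Under the free law of a step:
\begin{itemize}
\item[(a)] $\E|O|=\E|I|=(1+O(\delta))\chi^2$; both $\E d$ and $\E|B|$ are $(1+O(\delta))\chi$; and $\E d^2\le2\chi^2$.
\item[(b)] $\pr(u+z\in B)\le2(\tau*\pi)(z)$.
\item[(c)] $\E\,e(O,I)\le5\delta m\chi$.
\end{itemize}
Under the free law of any piece, for $A=O$ and for $A=I$:
\begin{itemize}
\item[(d)] $\pr(u+z\in A)\le C(\tau^{*2}*\pi)(z)$ and $\E\sum_{x,x'\in A}\one_{x-x'=z}\le C\chi^2(\tau^{*2}*\pi)(z)$.
\end{itemize}
Under the free law of a fork:
\begin{itemize}
\item[(e)] the configuration, one source and one sink form a step. Its law has density $\chi|O|/\chi_2$ (for an out-fork) or $\chi|I|/\chi_2$ (for an in-fork) with respect to the free law of a step. This density is bounded in $L^2$.
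\end{itemize}
\end{lem}

\begin{proof}
We have $\E|O|=\E|I|=\chi_2/\chi$. By Lemma~\ref{lem:explore} we may compute the moments of $d$ in the undirected model. Counting pivotal edges gives $\E d\ge q\chi'/\chi$, and counting pairs of vertices on a geodesic gives $\E d^2\le2\chi^2$. Lemma~\ref{lem:two} with $x=y$ gives (b) and $\E|B|\le(1+4\delta)\chi$. Since $d<|B|$, part (a) follows from Lemma~\ref{lem:AN}.

For (c), translation invariance gives
\[
\chi\,\E\,e(O,I)=m\sum_yD(y)\sum_{a,b}\pr(b\to0,\ y\to a,\ b\to a).
\]
Without the condition $b\to a$, the right-hand side is at most $(1+4\delta)m\chi^2$, by Lemma~\ref{lem:two}. With the condition $b\not\to a$ in its place, it is at least $(1-\delta)m\chi^2$, by Lemma~\ref{lem:AN}(i). Subtract.

For (d), join the terminals by a directed tree. Attach a point of $O$ by a path from its last visit to the current tree, and a point of $I$ by a path up to its first visit. Thus BK gives the usual tree-graph bounds. In each tree graph, the route between two leaves has $i\ge2$ lines, and $\tau^{*i}=\chi^{i-2}\tau^{*2}*\pi$. Each other line contributes a factor $\chi$. Dividing by $\chi$, or by $\chi_2\sim\chi^3$, gives (d).

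For (e), sum over the third terminal. The second moment of the density is $\chi\,\E|\sC(0)|^3/\chi_2^2=O(1)$.
\end{proof}

\subsubsection{Independent pieces}

Give each piece $j$ its own independent blue configuration $\omega_j$. Let $E_j$ be the event that its sources all reach all its sinks in $\omega_j$. Put
\[
W=s^k\sum_{\text{placements}}\ \prod_j\pr(E_j).
\]
Let $\Q$ be the probability measure on placements and configurations obtained by restricting to $\bigcap_jE_j$ and normalising. In what follows $O_j$, $I_j$, $B_j$ and $d_j$ are computed in $\omega_j$. Two pieces are \emph{far} if every route between them in $\K$, ignoring directions, passes through at least seven other pieces. Each piece is far from all but $O(1)$ others.

\begin{lem}\label{lem:cut}
We have $W=(1+o(1))\Lambda^{-3t}e^{\lambda L}$. For pieces $i\ne j$, their joint law under $\Q$ has density $1+O(\delta)$ with respect to a translation-invariant law of the following form. The two shapes are independent and have their free laws. For some terminals $u_i$ and $u_j$, the displacement $u_j-u_i$ is independent of the shapes and has law $D*\pi$. If the pieces are far, the displacement can be taken to be uniform.
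\end{lem}

\begin{proof}
Suppose that $\K$ has $c$ weak components. Then $t+c$ edges lie outside a spanning forest. On each of them, choose three consecutive steps other than $i$ and $j$. Sum over these steps and the four adjacent stations. By \eqref{fourier} the result is $(1+O(\delta))m^4\chi^3/V$, whatever the positions of the neighbouring terminals.

What remains is a forest with $c$ components. In it, the shapes are independent, each station is an independent step of law $D$, and each tree is placed uniformly. Hence
\[
W=(1+o(1))(sm)^k\chi^{k-3t}\chi_2^{2t}V^{-t}=(1+o(1))\,\theta^k\Lambda^{-3t},
\]
and $\theta^k\to e^{\lambda L}$ by \eqref{theta}. For $u_i$ and $u_j$, take the ends of the route in the forest from $i$ to $j$, if there is one. That route contains a station. For far pieces it contains three consecutive steps, and \eqref{fourier} applies again.
\end{proof}

\begin{lem}\label{lem:good}
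With $\Q$-probability tending to one, $O_i\cap B_j=\emptyset$ for all $i\ne j$, and the bounds in (C3) hold. Moreover $s\sum_{i,j}e(O_i,I_j)\to0$ in probability.
\end{lem}

\begin{proof}
\emph{Intersections.} By Lemmas~\ref{lem:cut} and \ref{lem:piece}(d), given the shape of $j$, the probability that $O_i$ meets a subset $B$ of $B_j$ is at most
\begin{equation}\label{meet}
C\min\Big(1,\ \sum_{z\in B}h(z-u_j)\Big),\qquad h=D*\tau^{*2}*\pi .
\end{equation}
If $j$ is a step and $B=B_j$, the sum has mean at most $2\delta$, by Lemma~\ref{lem:piece}(b) and \eqref{fourier}. These pairs contribute $O(k^2\delta)=o(1)$.

There are $O(k)$ pairs in which $j$ is a fork. Suppose that it is an out-fork; in-forks are treated in the same way, with $I$ in place of $O$. Then $B_j$ is the union of the sets $B$ of the two steps in Lemma~\ref{lem:piece}(e). We may assume that both have size at most $\Lambda^{1/4}\chi$. Consider one of them. If $u_j$ is a terminal of this step, then (e) and Cauchy--Schwarz bound the mean of \eqref{meet} by $C\delta^{1/2}$.

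Otherwise $u_j$ is the other sink, which is uniform on $O$ given the step. Cauchy--Schwarz in Fourier space gives
\[
\max_z\sum_{x\in O}h(z-x)\le\Big(\frac1V\sum_\xi\hat D^2\hat\tau^3\Big)^{1/2}\mathcal E^{1/2}\le(\delta\mathcal E)^{1/2},\qquad\mathcal E=\sum_{x,x'\in O}\tau(x-x').
\]
Under the free law of a step, $\E\,\mathcal E\le C\chi^2$, by (d) and the bound $\tau^{*3}\le C$. So the mean of \eqref{meet} is at most $C(\chi/\chi_2)\cdot\Lambda^{1/4}\chi\cdot\delta^{1/2}\chi=O(\Lambda^{-5/4})$. In both cases the bound is $o(1/k)$.

\emph{Lengths.} By Lemmas~\ref{lem:cut} and \ref{lem:piece}(a), the sum of the $d_j$ along an edge $e$ has mean $k_e\chi+O(\chi)$ and variance $O(\Lambda\chi^2)$. Also $\E\sum_jd_j^2=O(\Lambda\chi^2)$ and $\E\sum_j(|B_j|-d_j)=O(\Lambda\delta\chi)$, the sums being over steps. For a fork, $|B_j|=O_\pr(\chi)$ by (e). Since $\varrho=\Lambda^{3/4}\chi$, the bounds in (C3) follow.

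\emph{Contacts.} For $i\ne j$, Lemma~\ref{lem:piece}(d) gives
\[
s\,\E\,e(O_i,I_j)\le Csm\max(D*\tau^{*4})\le C\theta\delta .
\]
For a step, (c) gives $s\,\E\,e(O_j,I_j)\le5\theta\delta$. These terms sum to $O(k^2\delta)=o(1)$. For a fork, $e(O_j,I_j)$ is at most the sum of the corresponding quantities for its two steps. So $s\,e(O_j,I_j)\to0$ in probability, by (c) and (e).
\end{proof}

Next take an undirected percolation at level $p$, independent of everything else. For each of its clusters $\sC$, put
\[
u(\sC)=s'\sum_je(O_j,\sC),\qquad v(\sC)=s'\sum_je(\sC,I_j),\qquad w(\sC)=V^{-2/3}|\sC| .
\]
We regard these as vectors indexed by the clusters, with the $\ell^2$ norm.

\begin{lem}\label{lem:spread}
Under $\Q$, $\E\|u-Lw\|^2\to0$ and $\E\|v-Lw\|^2\to0$. Consequently $\E\,\Psi(u,v)\to\Phi(L)$.
\end{lem}

\begin{proof}
Write $u=\sum_ju_j$, with one term for each piece. By Lemma~\ref{lem:piece}(d), \eqref{simon} and \eqref{fourier},
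\[
\E\|u_j\|^2\le C(s'm\chi)^2\max(D*\tau^{*2}*\tau_p)\le C\delta(1+sm\chi(p))=O(\Lambda^{-2}).
\]
So the $O(\Lambda)$ pairs $(i,j)$ which are not far pairs of steps contribute $o(1)$ to $\E\|u\|^2$.

Now condition on the clusters. A step is uniformly placed, so
\[
\E u_j(\sC)=s'm\,\E|O_j|\,|\sC|/V=(1+o(1))\,w(\sC)/\Lambda .
\]
For a far pair of steps, Lemma~\ref{lem:cut} gives $\E[u_i(\sC)u_j(\sC)]=(1+o(1))w(\sC)^2/\Lambda^2$. Since $\E\|w\|^2=\chi(p)V^{-1/3}$ is bounded, we obtain
\[
\E\|u\|^2\le L^2\E\|w\|^2+o(1),\qquad \E\langle u,w\rangle\ge L\,\E\|w\|^2-o(1).
\]
This proves the claim for $u$, and reversing all edges proves it for $v$. The last assertion follows from Proposition~\ref{prop:undirected} and the continuity of $\Psi$.
\end{proof}

\subsubsection{Assembling the pieces}

\begin{proof}[Proof of Proposition~\ref{prop:plant}]
Fix a placement. Take independent, unconditioned blue configurations $\omega_j$, one for each piece, and a further one $\omega_0$. Take three independent sets of marks $M_0,M_1,M_2$. We build one configuration from these.

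\begin{enumerate}
\item Go through the pieces in order. At piece $j$, explore forwards from its sources, without entering vertices found at earlier pieces. Read from $\omega_j$ the state of every edge whose tail is newly found. Let $O_j^*\subseteq O_j$ be the set of new vertices, and let $O^*=\bigcup_jO_j^*$. No blue edge leaves $O^*$.
\item Let $B^*$ be the set of vertices of $O^*$ from which a blue path leads to a sink of some piece. Go through the pieces again. At piece $j$, explore backwards from $B^*\cap O_j^*$, through vertices outside $O^*$ which have not been found before. Read from $\omega_j$ the edges into the vertices being explored whose tails lie outside $O^*$. Let $I^*$ consist of $B^*$ and the vertices found in this stage. No blue edge enters $I^*$.
\item Read the remaining blue edges from $\omega_0$. These have tail outside $O^*$ and head outside $I^*$.
\item Read the marks with tail in $O^*$ from $M_1$, the other marks with head in $I^*$ from $M_2$, and the rest from $M_0$.
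\end{enumerate}
Each state is read from a coordinate which has not been examined before. So the result has the law of the blue edges and marks of $\vec G_p$. Finally, declare the edges of the placement to be marks, and call them \emph{planted}.

Suppose that all the $E_j$ occur, and that $O_i\cap B_j=\emptyset$ for $i\ne j$. Then the planted edges are distinct. Each vertex of $B_j$ is reached from a source by an $\omega_j$-path inside $B_j$, so $B_j\subseteq O_j^*$. Consider a blue edge from $x\in O_i^*$ to $y\in B_j$. It is an edge of $\omega_i$, so $y\in O_i$. This forces $i=j$, and then $x\in B_j$. It follows that $B^*=\bigcup_jB_j$, that $I^*\subseteq\bigcup_jI_j$, and that the $B_j$ and $d_j$ of the assembled configuration are those of the $\omega_j$. In particular (C1) holds.

Suppose in addition that:
\begin{itemize}
\item[(A)] no edge of $M_1$ leads from $\bigcup O_j$ to $\bigcup I_j$;
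\item[(B)] there is no path in $\omega_0\cup M_0$, even an empty one, from $X$ to $Y$. Here $X$ is the set of heads of $M_1$-edges with tail in $\bigcup O_j$, and $Y$ is the set of tails of $M_2$-edges with head in $\bigcup I_j$.
\end{itemize}
We claim that no open walk from $O^*$ to $I^*$ uses an unplanted mark. If one does, take a shortest such walk. Blue edges and planted marks neither leave $O^*$ nor enter $I^*$. So the first and last edges of the walk are unplanted marks, and its inner vertices avoid $O^*\cup I^*$. If it has one edge, this contradicts (A); otherwise it contradicts (B). Together with the previous paragraph, the claim gives (C2).

Given the $\omega_j$, condition (A) fails with probability at most $s\sum_{i,j}e(O_i,I_j)$. The configuration $\omega_0\cup M_0$ is directed percolation at level $p$, and it is independent of the independent sets $X$ and $Y$. By Lemma~\ref{lem:explore}, (B) has the same probability as the event that no cluster of an undirected percolation meets both $X$ and $Y$. A given cluster $\sC$ meets $X$ with probability at most $1-e^{-u(\sC)}$, and $Y$ with probability at most $1-e^{-v(\sC)}$. These events are independent of each other and over clusters. So (B) has probability at least the mean of $\Psi(u,v)$.

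Now multiply by $s^k$, the probability that the planted edges are marks, and sum over placements. By Lemmas~\ref{lem:good} and \ref{lem:spread}, the expected number of clean copies is at least $W(\Phi(L)-o(1))$. Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\subsection{The lower bound is sharp}

Let $\mathsf H$ be the directed graph whose vertices are the marks, with an edge from one mark to another when a blue path leads from the head of the first to the tail of the second. By (C1) and (C2), a clean copy induces in $\mathsf H$ the graph of consecutive stations of $(\K,(k_e))$, and no walk in $\mathsf H$ leaves the copy and returns. The graph of consecutive stations determines $(\K,(k_e))$ up to isomorphism.

Fix $J$ as in Section~\ref{sec:limit}. A \emph{$J$-cycle} is a cyclic sequence of $k$ distinct marks, with $k/\Lambda\in J$, which are joined in order by edge-disjoint blue paths. Several $J$-cycles are \emph{disjoint} if all their marks are distinct and all their paths can be chosen edge-disjoint. A strongly connected component $S$ is \emph{visible} if it contains a $J$-cycle. If the marks in $S$ induce the graph of consecutive stations of some $(\K,(k_e))$, let $X(S)$ be $\K$ with edge lengths $k_e/\Lambda$. Otherwise let $X(S)$ be a loop of length zero.

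\begin{prop}\label{prop:visible}
The finite point process $\{X(S):S\text{ visible}\}$ converges in distribution to $\{\cC_i:n_J(\cC_i)>0\}$. With probability tending to one, the marks in each visible component form a clean copy of a template.
\end{prop}

\begin{proof}
By BK, \eqref{fourier} and \eqref{theta}, the expected number of ordered $r$-tuples of disjoint $J$-cycles is at most
\begin{equation}\label{upper}
\Big(\sum_{k/\Lambda\in J}\frac{(sm)^k}{k}\,V\,(D*\tau)^{*k}(0)\Big)^r=\Big((1+o(1))\sum_{k/\Lambda\in J}\frac{\theta^k}{k}\Big)^r=(\Theta+o(1))^r .
\end{equation}
Call a tuple clean if its hull in $\mathsf H$ is a clean copy of some $(\K,(k_e))$. It then defines a framed MDM with lengths $k_e/\Lambda$. Let $\mu_r^G$ be the intensity measure of these framed MDMs.

Conversely, every $r$-frame of a clean copy gives a clean tuple, because disjoint cycles of a template use different pieces. Each tuple arises in this way from $|\mathrm{Aut}\,\K|\prod_{e\text{ isolated loop}}k_e$ labelled copies. So Proposition~\ref{prop:plant} and Fatou's lemma give
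\[
\liminf\mu_r^G(U)\ge\mu_r(U)\quad\text{for every open set }U .
\]
By Proposition~\ref{prop:limit}, the total mass of $\mu_r$ is $\Theta^r$, which is the limit of the upper bound \eqref{upper}. Hence $\mu_r^G\to\mu_r$ weakly, and the expected number of tuples which are not clean tends to zero. The case $r=1$ is the second assertion.

Now, $J$-cycles in distinct strongly connected components are disjoint. For a clean tuple, the MDMs $X(S)$ and the numbers of $J$-cycles in the components can be read from the framed hull. Therefore
\[
\E\sum_{\substack{S^{(1)},\ldots,S^{(r)}\\ \text{visible and distinct}}}\ \prod_{i=1}^rf(X(S^{(i)}))=\int F_r\,\mathrm d\mu_r^G+o(1)\longrightarrow\int F_r\,\mathrm d\mu_r .
\]
By \eqref{upper} these quantities are eventually at most $(\Theta+1)^r$, for all $r$ at once. So $\E\prod_{S\text{ visible}}(1-f(X(S)))$ converges to the right-hand side of \eqref{laplace}. These functionals determine convergence in distribution.
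\end{proof}

\subsection{Large components are visible}

\begin{prop}\label{prop:tail}
Fix $i\ge1$ and $\varepsilon\in(0,1)$. Let $\eta\in(0,\varepsilon)$ be small enough, and let $J=(\eta/4,1/\eta)$. Then
\[
\limsup\pr\big(|S_i|\ge\varepsilon V^{1/3}\text{ and }S_i\text{ is not visible}\big)\le C\eta/\varepsilon,
\]
where $C$ does not depend on $\eta$ or $\varepsilon$.
\end{prop}

\begin{proof}
Put $\ell=\eta V^{1/3}$. Call a vertex $z$ \emph{bad} if its strongly connected component has at least $\ell$ vertices, but has no simple cycle longer than $\ell$.

Starting from a bad vertex $z$, grow a strongly connected subgraph by adding ears, each with at least one new vertex. An ear lies on a simple cycle, so it has at most $\ell$ edges. We therefore reach a strongly connected subgraph containing $z$, with at least $\ell$ vertices and at most $4\ell$ edges.

Define $q'$ by $\chi(q')=\ell$. For small $\eta$, \eqref{integrate} gives $1-C/\ell\le q'/p\le1$. Keep each open edge independently with probability $q'/p$, which produces $\vec G_{q'}$. The subgraph survives with probability at least $c>0$. So by Proposition~\ref{prop:three},
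\[
c\,(\ell-1)(\ell-2)\,\E\#\{\text{bad vertices}\}\le CV\delta(q')=CV(\eta^3+o(1)).
\]
The expected number of bad vertices is thus at most $(C\eta+o(1))V^{1/3}$. Outside an event of probability $C\eta/\varepsilon+o(1)$, every component with at least $\varepsilon V^{1/3}$ vertices has a simple cycle longer than $\ell$.

Choose such a cycle in $S_i$, looking only at the open edges. Given these, each of its edges is a mark independently with probability $s/p\sim\Lambda V^{-1/3}$. So it carries more than $\eta\Lambda/4$ marks with probability tending to one.

It remains to exclude cycles with too many marks. Suppose that a mark lies on a simple cycle with at least four marks. Split the cycle at the next three marks. By BK and \eqref{fourier}, the expected number of such marks is at most
\[
smV\max\big((smD*\tau)^{*3}*\tau_p\big)\le Csm\chi(p)\le C\Lambda .
\]
Hence, outside an event of probability $C\eta$, no simple cycle carries $\Lambda/\eta$ or more marks. The chosen cycle then gives a $J$-cycle.
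\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If the marks in $S_i$ form a clean copy of a template, let $T_i$ be the subgraph constructed in Lemma~\ref{lem:skeleton}. Otherwise let $T_i=S_i$.

Fix $j\ge1$ and $\gamma>0$. Choose $\varepsilon$ so that $\cC_j$ is longer than $2\varepsilon$ with probability at least $1-\gamma$. Next choose $\eta$ so small that the bounds of Proposition~\ref{prop:tail} for $i\le j$ sum to at most $\gamma$. Decrease $\eta$ if necessary so that, with probability at least $1-\gamma$, each of $\cC_1,\ldots,\cC_j$ has a cycle with length in $J=(\eta/4,1/\eta)$.

By Proposition~\ref{prop:visible} and Lemma~\ref{lem:skeleton}, the visible components have subgraphs which satisfy (ii) and (iii). After rescaling, these subgraphs converge as a point process to $\{\cC_i:n_J(\cC_i)>0\}$. The limiting lengths are distinct, so the convergence still holds when the components are ranked by size.

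In particular, outside an event of probability $2\gamma+o(1)$, there are $j$ visible components with more than $\varepsilon V^{1/3}$ vertices. Then $S_1,\ldots,S_j$ are at least this large. Outside a further event of probability $\gamma+o(1)$ they are all visible, and so they are the $j$ largest visible components. In the limit, $\cC_1,\ldots,\cC_j$ are the $j$ longest points of the process with probability at least $1-\gamma$. Letting $\gamma\to0$ proves (i), (ii) and (iii). \qed

\section{Examples and further remarks}\label{sec:examples}

Let $G$ be a Cayley graph of $\Z_n^d$, and put
\[
b=\max\Big\{\frac1m,\ \frac1V\sum_{\xi\ne0}\frac{\hat D(\xi)^2}{(1-\hat D(\xi))^3}\Big\}.
\]
The lace expansion of \cite[Sections 5 and 6]{BCHSS2} gives the following infrared bound. If $b$ and $c_0$ are smaller than an absolute constant and $\chi(p)\le c_0V^{1/3}$, then
\[
\hat\tau_p(\xi)\le\frac{C}{1-a\hat D(\xi)}\quad\text{for all }\xi,
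\]
for some $a=a(p)\in[0,1]$. Hence $\hat\tau_p(\xi)\le2C/(1-\hat D(\xi))$ for $\xi\ne0$. Splitting according to whether $\hat D\le1/2$ shows that $V^{-1}\sum_{\xi\ne0}(1-\hat D)^{-3}\le8+4b$. By Cauchy--Schwarz, $\beta=O(\sqrt b)$.

So \eqref{T} holds whenever $b\to0$. By \cite[Proposition 1.2]{BCHSS2}, $b=O(1/m)$ for each of the three families listed in the introduction. Theorem~\ref{thm:main} therefore applies to all of them.

The theorem also shows that \eqref{window} is the whole of the critical window.

\begin{cor}
Assume \eqref{T}. If $mV^{1/3}(p-p_c)\to-\infty$, then $V^{-1/3}|S_1|\to0$ in probability. If $mV^{1/3}(p-p_c)\to+\infty$, then $V^{-1/3}|S_1|\to\infty$ in probability.
\end{cor}

\begin{proof}
The corresponding statements for $\vec G(n,p)$ are proved in \cite{LS}. Letting $\lambda\to\pm\infty$ slowly with $n$ in Theorem~\ref{thm:GS}, we see that the length of $\cC_1$ tends in probability to $0$ as $\lambda\to-\infty$, and to $\infty$ as $\lambda\to+\infty$. Since $|S_1|$ is increasing in $p$, the result follows from Theorem~\ref{thm:main}.
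\end{proof}

We have not treated tori in which both the dimension and the range are fixed. There the pieces on the two sides of a mark interact with probability bounded away from zero, so Lemma~\ref{lem:good} fails. We expect the same limit, with constants depending on the lattice as in \cite{BN}, and leave this as an open problem.

\end{document}
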